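\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Singular overpartitions and zigzags]
{Singular overpartitions and zigzags of successive ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnotetext[1]{2020 AMS Classification Numbers: Primary, 05A17; Secondary, 05A19, 11P81.}

\noindent{\footnotesize{\bf Abstract.}
Seo and Yee proved Andrews's theorem on singular overpartitions bijectively. Their main step shows that partitions whose successive ranks oscillate $m$ times between two fixed thresholds are counted by a shifted partition function $p(n-w)$. We let all the thresholds vary independently, and we determine exactly which sequences of inequalities on the ranks are counted by a shifted partition function. Our bijection extends to hook differences on varying diagonals, to partitions in a box, and to a fixed Durfee square. As applications, we obtain an overpartition theorem with arbitrarily many overlines, and the joint distribution of the $(k,i)$-parity blocks for any finite family of pairs $(k,i)$ with $1\le i\le k-2$.}

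\section{Introduction}

Every partition $\la$ of $n$ is encoded by its Frobenius symbol
\begin{equation*}
\left( \begin{matrix} a_1 & a_2 & \cdots & a_d\\
b_1 & b_2 & \cdots & b_d\end{matrix} \right),
\qquad a_t=\la_t-t,\quad b_t=\la'_t-t,
\end{equation*}
where $\la'$ is the conjugate of $\la$ and $d$ is the side of its Durfee square. The rank of a column is its top entry minus its bottom entry. We always list these successive ranks \emph{from right to left}:
\begin{equation*}
r_t=a_{d+1-t}-b_{d+1-t}\qquad (1\le t\le d).
\end{equation*}

Fix $k\ge 3$ and $1\le i<k$. Call a column positive if its rank is at least $k-i-1$, and negative if its rank is at most $1-i$. If the other columns are ignored, what remains splits into maximal runs of equal sign. These are the $(k,i)$-parity blocks, and the leftmost column of each is its anchor. A $(k,i)$-singular overpartition is a Frobenius symbol in which no anchor, one anchor, or two consecutive anchors carry an overline. Andrews related these objects to the overpartitions of Corteel and Lovejoy \cite{CL}.

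\begin{theorem}[Andrews, \cite{A15}]\label{thmA}
There are as many $(k,i)$-singular overpartitions of $n$ as there are overpartitions of $n$ into nonmultiples of $k$ whose overlined parts are all congruent to $\pm i$ mod $k$.
\end{theorem}

When $2i=k$, the classes $i$ and $-i$ are treated as two different kinds of overline.

Seo and Yee \cite{SY17} proved Theorem~\ref{thmA} bijectively and refined it by an integer $m$, the signed number of dotted blocks. If there is no overline, then $m=0$. If the overlines are on the $j$th anchor from the left alone, or on the $j$th and $(j+1)$st, then $|m|=j$, and $m>0$ exactly when the last overlined anchor is negative. Let $\overline{Q}_{k,i}(n,m)$ count the $(k,i)$-singular overpartitions of $n$ with a given $m$. Let $\overline{C}_{k,i}(n,m)$ count the overpartitions in Theorem~\ref{thmA} that have $m$ more overlined parts in the class $i$ than in the class $-i$.

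\begin{theorem}[Seo and Yee, \cite{SY17}]\label{thmSY}
For every integer $m$,
\begin{equation*}
\overline{Q}_{k,i}(n,m)=p\left(n-k\binom{m}{2}-im\right)=\overline{C}_{k,i}(n,m).
\end{equation*}
\end{theorem}

The second equality comes from Wright's bijection for the Jacobi triple product. The first is the heart of the theorem. It counts partitions having $|m|$ ranks that are alternately $\le 1-i$ and $\ge k-i-1$ (see Section~\ref{singular}).

Such oscillations go back to the sieves of Andrews \cite{A72} and Bressoud \cite{Br}, and several extensions are known. Seo and Yee kept track of the Durfee square for $(k,i)=(3,1)$ in \cite{SY18}. In \cite{SY19}, they replaced ranks by the hook differences of \cite{ABBBFV} on two fixed diagonals. Burge \cite{Bu} and Krattenthaler and Mohanty \cite{KM} counted bounded two-rowed arrays between two fixed boundaries. Elizalde \cite{E} counted lattice paths by descents, major index and crossings of a fixed line, and Corteel, Elizalde and Savage \cite{CES} gave refined formulas and bijections for ranks bounded on one side. Each of these results involves at most two thresholds.

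Our aim is to treat all sequences of thresholds and all choices of the inequality signs.

\begin{theorem}\label{main}
Let $m\ge1$, let $\ep_1,\ldots,\ep_m\in\{1,-1\}$ and $\rho_1,\ldots,\rho_m\in\mathbb{Z}$ be arbitrary, and put $\rho_0=0$. Let $T(n)$ be the number of partitions of $n$ for which there are $t_1<\cdots<t_m$ with
\begin{equation}\label{ineq}
\ep_v(r_{t_v}-\rho_v)\ge 0\qquad (1\le v\le m).
\end{equation}
There is an integer $w$ such that $T(n)=p(n-w)$ for all $n$ if and only if
\begin{equation}\label{zig}
\ep_{v+1}=-\ep_v\quad(1\le v<m)\qquad\text{and}\qquad \ep_v(\rho_v-\rho_{v-1})\ge0\quad(1\le v\le m).
\end{equation}
In that case the equality is given by an explicit bijection, and
\begin{equation*}
w=m^2+\sum_{v=1}^m (m-v+1)\,|\rho_v-\rho_{v-1}|.
\end{equation*}
\end{theorem}

The first equality of Theorem~\ref{thmSY} is the case in which the thresholds alternate between $1-i$ and $k-i-1$. We prove the ``if'' part in a stronger form, Theorem~\ref{thm3.1}. There each inequality has its own diagonal, the partitions lie in a box, and the Durfee square is recorded.

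Varying thresholds have two consequences. Theorem~\ref{thmover} interprets, in terms of Frobenius symbols, all overpartitions whose overlined parts differ by at least $2$. Singular overpartitions correspond to overlined parts in arithmetic progression. Theorem~\ref{thmjoint} gives the joint distribution of the parity blocks for several pairs $(k,i)$, whereas Theorem~\ref{thmSY} concerns one pair at a time.

The basic operation in our bijection is to exchange the tails of two lattice paths at their first meeting. This is classical \cite{GV}. Versions for two-rowed arrays appear in \cite{Bu,E,KM}, and pairs of paths were applied to successive ranks in \cite{BCPS}. Our contribution is to perform the exchange along an arbitrary sequence of translations. The ``only if'' part uses Gupta's count of partitions with given ranks \cite{G,NSW}.

Section~\ref{sec2} sets up notation and defines zigzags. Section~\ref{sec3} contains the general enumeration theorem and its bijection. Section~\ref{sec4} completes the proof of Theorem~\ref{main}, and Section~\ref{sec5} gives the applications.

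\section{Preliminaries}\label{sec2}

We begin with two encodings of partitions by pairs of lattice paths, and then describe the conditions to be counted.

\subsection{Definitions}
We write $|\la|$ for the sum of the parts of $\la$, and set $p(n)=0$ for $n<0$. Let $\PP(N,M)$ be the set of partitions with at most $M$ parts, each at most $N$. It is empty if $M<0$. We use the standard notation $(a;q)_n$ and $\qbin{a}{b}$ of \cite{Abook}, with $\qbin{a}{b}=0$ unless $0\le b\le a$.

If the Frobenius symbol of $\la$ has $d$ columns, put $x_0=y_0=0$ and
\begin{equation*}
x_t=\la_{d+1-t}-d,\qquad y_t=\la'_{d+1-t}-d\qquad(1\le t\le d).
\end{equation*}
This identifies such partitions with pairs of weakly increasing sequences of $d$ nonnegative integers, and
\begin{equation}\label{size}
r_t=x_t-y_t,\qquad |\la|=d^2+\sum_{t=1}^d(x_t+y_t).
\end{equation}
When $\la$ is regarded as an element of $\PP(N,M)$, we also put $x_{d+1}=N-d$ and $y_{d+1}=M-d$.

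\subsection{Lattice paths}\label{paths}
A path is a word in the east step $\mathsf{e}=(1,0)$ and the north step $\mathsf{n}=(0,1)$, drawn from the origin. We denote the endpoint of a path $X$ by $(e(X),h(X))$, and the sum of the heights of its east steps by $\area(X)$. For a concatenation,
\begin{equation}\label{concat}
\area(X_1X_2\cdots X_l)=\sum_v\area(X_v)+\sum_{u<v}h(X_u)e(X_v).
\end{equation}

Let $\la\in\PP(N,M)$ have $d$ columns. Its \emph{path pair} $(P,Q)$ consists of the path $P$ to $(d,N-d)$ with east steps at heights $x_1,\ldots,x_d$, and the path $Q$ to $(d,M-d)$ with east steps at heights $y_1,\ldots,y_d$. Every pair of paths with these endpoints arises exactly once, and
\begin{equation}\label{sizePQ}
|\la|=d^2+\area(P)+\area(Q).
\end{equation}
For $0\le j\le d$, the points of $P$ with abscissa $j$ have heights from $x_j$ to $x_{j+1}$. Those of $Q$ have heights from $y_j$ to $y_{j+1}$.

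The \emph{gap} of a pair of paths is
\begin{equation*}
g(X,Y)=\big(e(Y)-e(X),\;h(X)-h(Y)\big).
\end{equation*}
It is additive under concatenation, and $g(Y,X)=-g(X,Y)$. A \emph{prefix pair} of $(X,Y)$ consists of a prefix of $X$ and a prefix of $Y$, possibly empty. We call $(X,Y)$ \emph{primitive} if no prefix pair other than $(X,Y)$ itself has gap $g(X,Y)$. Exchanging the two paths preserves primitivity.

\subsection{Durfee rectangles}\label{rect}
Let $A\ge0$ and $N'-M'\ge 2A$. For $\mu\in\PP(N',M')$, let $c$ be the number of $j\ge1$ with $\mu_j\ge j+2A$, and define $\delta_A(\mu)=c+A$. The Ferrers graph of $\mu$ consists of
\begin{itemize}
\item a rectangle with $c$ rows and $c+2A$ columns,
\item $c$ rows to its right, each of length at most $N'-c-2A$, and
\item $c+2A$ columns below it, each of length at most $M'-c$.
\end{itemize}
Both bounds are nonnegative, because $c\le M'$. Read the row lengths and the column lengths as heights of east steps. This gives a bijection from the $\mu\in\PP(N',M')$ with $\delta_A(\mu)=d$ to the pairs of paths $(X,Y)$ with respective endpoints
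\begin{equation}\label{ends}
(d-A,\,N'-d-A)\qquad\text{and}\qquad(d+A,\,M'-d+A).
\end{equation}
Under this bijection,
\begin{equation}\label{sizeXY}
|\mu|=d^2-A^2+\area(X)+\area(Y).
\end{equation}

\subsection{Zigzags}
A \emph{zigzag} $Z$ of length $m\ge1$ consists of alternating signs $\ep_1,\ldots,\ep_m$, integer thresholds $\rho_1,\ldots,\rho_m$, and integer widths $\al_1,\ldots,\al_m\ge0$. We require that no two consecutive widths are both $0$, and that
\begin{equation*}
s_v:=\ep_v(\rho_v-\rho_{v-1})\ge0\qquad(1\le v\le m),
\end{equation*}
where $\rho_0=0$. We put $\al_0=\al_{m+1}=0$ and $\ep_{m+1}=-\ep_m$, and define
\begin{equation*}
A=\al_1+\cdots+\al_m,\qquad S_v=s_1+\cdots+s_v,\qquad w(Z)=A^2+\sum_{v=1}^m\al_vS_v .
\end{equation*}

A partition $\la\in\PP(N,M)$ with $d$ columns \emph{contains} $Z$ if there are integers $j_1,\ldots,j_m$ such that
\begin{equation}\label{order}
j_1\ge0,\qquad j_v+\al_v\le j_{v+1}\quad(1\le v<m),\qquad j_m+\al_m\le d,
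\end{equation}
and, for each $v$,
\begin{equation}\label{contain}
\begin{cases}
x_{j_v+1}-y_{j_v+\al_v}\ge\rho_v &\text{if $\ep_v=1$,}\\
x_{j_v+\al_v}-y_{j_v+1}\le\rho_v &\text{if $\ep_v=-1$.}
\end{cases}
\end{equation}
The values $x_{d+1}$ and $y_{d+1}$ can occur in \eqref{contain} only if $v=m$ and $\al_m=0$. So for $\al_m\ge1$, containment does not depend on $N$ and $M$.

We call $Z$ \emph{plain} if all its widths are $1$. Then \eqref{contain} is \eqref{ineq} with $t_v=j_v+1$, and $w(Z)$ is the number $w$ of Theorem~\ref{main}. We also admit an empty plain zigzag, which has weight $0$ and is contained in every partition.

\begin{remark}
In the terminology of \cite{ABBBFV}, $\la_a-\la'_b$ is a hook difference on the diagonal $a-b$. For $\al_v\ge 1$, the $v$th condition in \eqref{contain} therefore bounds a hook difference on the diagonal $\ep_v(\al_v-1)$.
\end{remark}

\section{Zigzags and ordinary partitions}\label{sec3}

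\subsection{Partitions containing a zigzag}
Fix a zigzag $Z$ of length $m\ge1$ and integers $N,M\ge0$. Put $\rho_{m+1}=N-M$. Throughout this section we assume that
\begin{equation}\label{adm}
s_{m+1}:=\ep_{m+1}(\rho_{m+1}-\rho_m)\ge0 .
\end{equation}
With $S=s_1+\cdots+s_{m+1}$, define
\begin{equation*}
N'=\frac{N+M+S}{2}+A,\qquad M'=\frac{N+M-S}{2}-A .
\end{equation*}
These are integers, because $S\equiv N-M \pmod 2$. Also $N'-M'\ge2A$.

\begin{theorem}\label{thm3.1}
There is a bijection $\psi_Z$ from the set of $\la\in\PP(N,M)$ containing $Z$ onto $\PP(N',M')$ such that, if $\la$ has $d$ columns, then
\begin{equation*}
|\psi_Z(\la)|=|\la|-w(Z)\qquad\text{and}\qquad \delta_A(\psi_Z(\la))=d .
\end{equation*}
Hence these partitions $\la$ have generating function $q^{w(Z)}\qbin{N+M}{M'}$, and those with $d$ columns have generating function
\begin{equation}\label{boxgf}
q^{w(Z)+d^2-A^2}\qbin{N'-2A}{d-A}\qbin{M'+2A}{d+A}.
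\end{equation}
\end{theorem}

Removing the box gives the next statement. For plain $Z$, it contains the ``if'' part of Theorem~\ref{main}.

\begin{corollary}\label{cor}
If $\al_m\ge1$, then exactly $p(n-w(Z))$ partitions of $n$ contain $Z$. Each has at least $A$ columns, and for $d\ge A$ those with $d$ columns have generating function
\begin{equation}\label{dgf}
\frac{q^{w(Z)+d^2-A^2}}{(q;q)_{d-A}(q;q)_{d+A}} .
\end{equation}
\end{corollary}

\begin{proof}
Let $N$ and $M$ tend to infinity with $N-M=\rho_m$. Then \eqref{adm} holds and $S=S_m$ is fixed, so $N'$ and $M'$ tend to infinity as well.
\end{proof}

\begin{remark}
Zigzags of period two give formulas of known types. For instance, take $\ep_1=-1$, widths $\beta,\al,\beta,\al,\ldots$ and thresholds $\beta-i,\,K-i-\al,\,\beta-i,\ldots$. Then \eqref{adm} holds for all $m$ when $\beta-i\le N-M\le K-i-\al$, and the polynomials $q^{w(Z)}\qbin{N+M}{M'}$ are terms of the alternating sum in \cite{ABBBFV}. For widths alternating between $0$ and $1$ and two fixed thresholds, \eqref{boxgf} gives products of the kind found in \cite{E,KM}. The point of Theorem~\ref{thm3.1} is that neither the widths nor the thresholds need to repeat.
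\end{remark}

The bijection is assembled in Section~\ref{psi} from three lemmas. The first is the familiar fact that two suitably placed paths must meet.

\begin{lemma}\label{meet}
Let $(X,Y)$ be a pair of paths.
\begin{enumerate}
\item If some prefix pair has gap $(a,s)$, then exactly one prefix pair with gap $(a,s)$ is primitive.
\item If $g(X,Y)=(a',s')$ with $0\le a\le a'$ and $0\le s\le s'$, then some prefix pair has gap $(a,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a prefix pair with gap $(a,s)$, the length of the first path minus the length of the second is $s-a$. So these prefix pairs form a chain, and only the shortest is primitive.

(2) Start with two empty prefixes. We extend them one step at a time, keeping their gap $(a_0,s_0)$ subject to $a_0\le a$ and $s_0\le s$.

Suppose that $s_0<s$. Then $s_0<s'$, so the unused part of $X$ contains a north step. Append the next step of $X$. This raises $s_0$ by $1$ or lowers $a_0$ by $1$.

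Suppose that $s_0=s$ and $a_0<a$. Then $a_0<a'$, so the unused part of $Y$ contains an east step. Append the next step of $Y$. This raises $a_0$ by $1$ or lowers $s_0$ by $1$.

In both cases the two inequalities persist. The paths are finite, so the process stops, and it can stop only at $(a_0,s_0)=(a,s)$.
\end{proof}

Put $g_v=(\al_{v-1}+\al_v,\,s_v)$ for $1\le v\le m+1$. A \emph{$Z$-sequence of order $d$} is a sequence of pairs of paths $(X_1,Y_1),\ldots,(X_{m+1},Y_{m+1})$ such that
\begin{itemize}
\item[i)] $g(X_v,Y_v)=g_v$ for $1\le v\le m+1$,
\item[ii)] $(X_v,Y_v)$ is primitive for $1\le v\le m$,
\item[iii)] the paths have $N+M$ steps in all, of which $2d$ are east steps.
\end{itemize}
Set $(P_v,Q_v)=(X_v,Y_v)$ if $\ep_v=1$, and $(P_v,Q_v)=(Y_v,X_v)$ if $\ep_v=-1$. The \emph{twisted} and the \emph{straight} concatenation of the sequence are, respectively,
\begin{align*}
(P,Q)&=(P_1\cdots P_{m+1},\;Q_1\cdots Q_{m+1}),\\
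(X,Y)&=(X_1\cdots X_{m+1},\;Y_1\cdots Y_{m+1}).
\end{align*}
Condition i) says that $g(P_v,Q_v)=\ep_vg_v$. Since the signs alternate, these gaps telescope, and i) is equivalent to
\begin{equation}\label{tele}
g(P_1\cdots P_v,\;Q_1\cdots Q_v)=(\ep_v\al_v,\,\rho_v)\qquad(1\le v\le m+1).
\end{equation}
We call the endpoints of $P_1\cdots P_v$ and $Q_1\cdots Q_v$ the $v$th \emph{cut points}.

\begin{lemma}\label{twisted}
Twisted concatenation is a bijection from the $Z$-sequences of order $d$ onto the path pairs of the partitions in $\PP(N,M)$ that have $d$ columns and contain $Z$.
\end{lemma}

\begin{proof}
Take a $Z$-sequence of order $d$. By iii) and \eqref{tele} with $v=m+1$, the paths $P$ and $Q$ end at $(d,N-d)$ and $(d,M-d)$. So they form the path pair of some $\la\in\PP(N,M)$ with $d$ columns.

Let $j_v$ be the smaller abscissa of the two $v$th cut points. By \eqref{tele}, for $v\le m$ there is a height $\eta$ such that the following holds.
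\begin{itemize}
\item If $\ep_v=1$, the cut points are $(j_v,\eta+\rho_v)$ on $P$ and $(j_v+\al_v,\eta)$ on $Q$. Hence $x_{j_v+1}\ge\eta+\rho_v$ and $y_{j_v+\al_v}\le\eta$.
\item If $\ep_v=-1$, the cut points are $(j_v+\al_v,\eta+\rho_v)$ on $P$ and $(j_v,\eta)$ on $Q$. Hence $x_{j_v+\al_v}\le\eta+\rho_v$ and $y_{j_v+1}\ge\eta$.
\end{itemize}
This gives \eqref{contain}. The path that has abscissa $j_v+\al_v$ at the $v$th cut in this description has abscissa $j_{v+1}$ at the next cut, and $j_{m+1}=d$. This gives \eqref{order}. Thus $\la$ contains $Z$.

The map is injective by Lemma~\ref{meet}(1). Indeed, for $v\le m$, the pair $(P_v,Q_v)$ is the unique primitive prefix pair with gap $\ep_vg_v$ of what remains of $(P,Q)$ after the first $v-1$ pairs are removed.

For surjectivity, let $(P,Q)$ be the path pair of a partition containing $Z$, and let $j_1,\ldots,j_m$ satisfy \eqref{order} and \eqref{contain}. For $v=1,\ldots,m$ in turn, we cut off a primitive pair $(P_v,Q_v)$ with gap $\ep_vg_v$, in such a way that the smaller abscissa $j'_v$ of the $v$th cut points is at most $j_v$. Put $j'_0=j_0=0$.

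Suppose that $\ep_v=1$. The preceding cut points are $(j'_{v-1}+\al_{v-1},\,\eta+\rho_{v-1})$ on $P$ and $(j'_{v-1},\eta)$ on $Q$, for some $\eta$. When $v=1$, both are the origin.

Let $\widetilde P$ be the part of $P$ from its cut point to $(j_v,x_{j_v+1})$. The latter point does not precede the cut point, since $j'_{v-1}+\al_{v-1}\le j_v$ and it is the highest point of $P$ with abscissa $j_v$.

Let $\widetilde Q$ be the part of $Q$ from its cut point to $(j_v+\al_v,y_{j_v+\al_v})$. Again the latter point does not precede the cut point. This is clear for $v=1$, and for $v>1$ we have
\begin{equation*}
j_v+\al_v\ge j'_{v-1}+\al_{v-1}+\al_v>j'_{v-1}.
\end{equation*}
Now
\begin{equation*}
g(\widetilde P,\widetilde Q)=\big(\al_{v-1}+\al_v,\;x_{j_v+1}-y_{j_v+\al_v}-\rho_{v-1}\big),
\end{equation*}
and the second coordinate is at least $s_v$ by \eqref{contain}. By Lemma~\ref{meet}, $(\widetilde P,\widetilde Q)$ has a primitive prefix pair $(P_v,Q_v)$ with gap $g_v$. As $P_v$ is a prefix of $\widetilde P$, we get $j'_v\le j_v$.

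The case $\ep_v=-1$ reduces to this one on exchanging $P$ with $Q$, exchanging $x$ with $y$, and negating the thresholds.

Finally, let $(P_{m+1},Q_{m+1})$ be what remains after $m$ cuts. Since $g(P,Q)=(0,N-M)$, equation \eqref{tele} holds for $v=m+1$ too. We have thus obtained a $Z$-sequence of order $d$.
\end{proof}

\begin{lemma}\label{straight}
Straight concatenation is a bijection from the $Z$-sequences of order $d$ onto all pairs of paths with the endpoints \eqref{ends}. Moreover, the two concatenations of a $Z$-sequence satisfy
\begin{equation}\label{areadiff}
\area(P)+\area(Q)-\area(X)-\area(Y)=\sum_{v=1}^m\al_vS_v .
\end{equation}
\end{lemma}

\begin{proof}
A pair of paths has the endpoints \eqref{ends} if and only if it has $N+M$ steps, $2d$ east steps, and gap
\begin{equation*}
(2A,S)=g_1+\cdots+g_{m+1}.
\end{equation*}
So every straight concatenation has these endpoints.

Conversely, take such a pair. All the $g_v$ have nonnegative coordinates, the last one by \eqref{adm}. By Lemma~\ref{meet}, there is a unique primitive prefix pair with gap $g_1$. What remains has gap $g_2+\cdots+g_{m+1}$, so the argument can be repeated. After $m$ steps, we obtain the unique $Z$-sequence with the given straight concatenation.

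To prove \eqref{areadiff}, apply \eqref{concat} to all four paths. The areas of the pieces cancel. So do the terms with $u<v$ and $\ep_u=\ep_v$. If $u<v$ and $\ep_u\ne\ep_v$, the contribution is
\begin{align*}
&h(X_u)e(Y_v)+h(Y_u)e(X_v)-h(X_u)e(X_v)-h(Y_u)e(Y_v)\\
&\qquad=\big(h(X_u)-h(Y_u)\big)\big(e(Y_v)-e(X_v)\big)=s_u(\al_{v-1}+\al_v).
\end{align*}
For fixed $u$, summing over $v=u+1,u+3,\ldots$ with $v\le m+1$ gives $s_u(\al_u+\cdots+\al_m)$. Summing over $u$ then gives $\sum_v\al_vS_v$.
\end{proof}

\subsection{Bijection $\psi_Z$}\label{psi}
Let $\la\in\PP(N,M)$ have $d$ columns and contain $Z$.
\begin{itemize}
\item Cut the path pair of $\la$ into primitive pairs with gaps $\ep_1g_1,\ldots,\ep_mg_m$, followed by a remainder.
\item For every $v\le m+1$ with $\ep_v=-1$, exchange the two paths of the $v$th pair. Concatenate the pieces to obtain $(X,Y)$.
\item Let $\psi_Z(\la)$ be the partition $\mu$ that corresponds to $(X,Y)$ in Section~\ref{rect}.
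\end{itemize}

By Lemmas~\ref{twisted} and \ref{straight}, for each $d$ this is a bijection onto the set of $\mu\in\PP(N',M')$ with $\delta_A(\mu)=d$. By \eqref{sizePQ}, \eqref{sizeXY} and \eqref{areadiff},
\begin{equation*}
|\la|-|\mu|=A^2+\sum_{v=1}^m\al_vS_v=w(Z).
\end{equation*}
The paths to $(a,b)$ have area generating function $\qbin{a+b}{a}$, so \eqref{boxgf} follows from \eqref{ends}. This proves Theorem~\ref{thm3.1}. \qed

\medskip
The inverse map is of the same form. One cuts $(X,Y)$ into primitive pairs with gaps $g_1,\ldots,g_m$ and a remainder, and makes the same exchanges. Enlarging the box only appends north steps to the remainder, so $\psi_Z(\la)$ does not depend on the box.

\begin{example}
Let $Z$ be plain, with signs $(1,-1,1)$ and thresholds $(2,-1,0)$. Then $(S_1,S_2,S_3)=(2,5,6)$, $A=3$ and $w(Z)=22$. The partition
\begin{equation*}
\la=(9,7,7,5,3,2,2,2,2)=\left(\begin{matrix}8&5&4&1\\ 8&7&2&0\end{matrix}\right)
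\end{equation*}
of $39$ has ranks $(r_1,\ldots,r_4)=(1,2,-2,0)$, so it contains $Z$. Take $N=M=9$. The gaps $g_v$ are $(1,2)$, $(2,3)$, $(2,1)$, $(1,0)$, and we find
\begin{equation*}
\begin{array}{rl|l|l|l}
P=&\mathsf{nenn}&\mathsf{ee}&\mathsf{nn}&\mathsf{e}\\
Q=&\mathsf{ene}&\mathsf{nnn}&\mathsf{nee}&\emptyset
\end{array}
\quad\longrightarrow\quad
\begin{array}{rl|l|l|l}
X=&\mathsf{nenn}&\mathsf{nnn}&\mathsf{nn}&\emptyset\\
Y=&\mathsf{ene}&\mathsf{ee}&\mathsf{nee}&\mathsf{e}
\end{array}
\end{equation*}
The rectangle has $1$ row and $7$ columns. We attach a row of length $1$ to its right, and columns of lengths $2,2,2,1,1,1,0$ below it. Thus $\psi_Z(\la)=(8,6,3)$, a partition of $39-22$.
\end{example}

\section{The converse}\label{sec4}

We now prove the ``only if'' part of Theorem~\ref{main}. The signs and thresholds are arbitrary in this section, and we assume that $T(n)=p(n-w)$ for all $n$. In particular, $w$ is the least size of a partition counted by $T$. Put
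\begin{align*}
R&=\{z\in\mathbb{Z}^m:\ep_v(z_v-\rho_v)\ge0\text{ for all }v\},\\
F(z)&=m^2+\sum_{v=1}^m(m-v+1)\,|z_v-z_{v-1}|,\qquad z_0=0 .
\end{align*}

\begin{lemma}\label{low}
We have
\begin{equation*}
\sum_{z\in R}q^{F(z)-w}\equiv\frac{1}{(q;q^2)_m}\pmod{q^{2m+1}}.
\end{equation*}
\end{lemma}

\begin{proof}
We first recall the count of partitions with $m$ columns and ranks $z_1,\ldots,z_m$ \cite{G,NSW}. The increments $x_v-x_{v-1}$ and $y_v-y_{v-1}$ differ by $z_v-z_{v-1}$, and the smaller of the two is an arbitrary nonnegative integer. Each increment is counted $m-v+1$ times in \eqref{size}. So the generating function is $q^{F(z)}/(q^2;q^2)_m$.

Next, take a partition counted by $T$ with $d>m$ columns, and delete a pair $(x_t,y_t)$ with $t\notin\{t_1,\ldots,t_m\}$. The result is still counted by $T$, and by \eqref{size} it is smaller by at least $2d-1$. Hence the original partition has size at least $w+2m+1$. Therefore, modulo $q^{2m+1}$,
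\begin{equation*}
\sum_{z\in R}q^{F(z)-w}\equiv\frac{(q^2;q^2)_m}{(q;q)_\infty}\equiv\frac{(q^2;q^2)_m}{(q;q)_{2m}}=\frac1{(q;q^2)_m}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{main}]
By Lemma~\ref{low}, there is a unique $z^*\in R$ with $F(z^*)=w$. We show for $v=m,m-1,\ldots,1$ that
\begin{equation}\label{hyp}
z^*_v=\rho_v,\qquad \ep_v(z^*_v-z^*_{v-1})\ge0,\qquad\text{and}\qquad \ep_v=-\ep_{v+1}\ \text{ if } v<m .
\end{equation}
Together these statements give \eqref{zig}. Assume \eqref{hyp} for all indices greater than $v$, and put $j=m-v+1$.

Choose integers $c_u\ge0$ for $u>v$, and add $\ep_uc_u$ to $z_u^*$. The new vector lies in $R$. By the induction hypothesis, $|z_u-z_{u-1}|$ increases by $c_u+c_{u-1}$ for $u>v$, where $c_v=0$. So $F$ increases by $\sum_{u>v}(2(m-u)+1)c_u$, and these vectors contribute $1/(q;q^2)_{j-1}$ to the sum in Lemma~\ref{low}. We have $2j-1<2m+1$ and
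\begin{equation*}
\frac1{(q;q^2)_m}-\frac1{(q;q^2)_{j-1}}=q^{2j-1}+\text{higher terms}.
\end{equation*}
Consequently,
\begin{itemize}
\item[($*$)] every $z\in R$ with $z_v\ne z_v^*$ has $F(z)\ge w+2j-1$, and equality holds for at most one such $z$.
\end{itemize}

Changing $z^*_v$ alone by $\pm1$ increases $F$ by at most $j+(j-1)$. If $z_v^*\ne\rho_v$, both changes stay in $R$, contrary to ($*$). Thus $z^*_v=\rho_v$.

The change by $\ep_v$ stays in $R$, so by ($*$) it increases $F$ by exactly $2j-1$. It must then increase $|z_v-z_{v-1}|$, which means that $\ep_v(z^*_v-z^*_{v-1})\ge0$.

Finally, suppose that $v<m$ and $\ep_v=\ep_{v+1}$. Adding $\ep_v$ to both $z^*_v$ and $z^*_{v+1}$ gives a vector in $R$ and increases $F$ by at most $j+(j-2)$. This contradicts ($*$), and \eqref{hyp} is proved.
\end{proof}

\section{Overpartitions and parity blocks}\label{sec5}

\subsection{Singular overpartitions}\label{singular}
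Let $m>0$. Let $Z$ be the plain zigzag of length $m$ with $\ep_1=-1$ and thresholds $1-i,\,k-i-1,\,1-i,\ldots$. Suppose that $\la$ has $B$ parity blocks. In a singular overpartition counted by $\overline Q_{k,i}(n,m)$, the last overlined anchor is negative and is the $m$th or the $(m+1)$st. So $\la$ can be overlined in this way exactly when $B>m$, or when $B=m$ and the last block is negative. The overlines are then unique. These are also exactly the cases in which $\la$ contains $Z$.

Here $S_v=i-1+(v-1)(k-2)$, so $w(Z)=k\binom m2+im$. For $m<0$, one uses instead the zigzag of length $|m|$ with $\ep_1=1$ and $\rho_1=k-i-1$, whose weight is given by the same expression. Thus Corollary~\ref{cor} contains the first equality of Theorem~\ref{thmSY}. It also refines that equality: for $d\ge|m|$, the singular overpartitions with statistic $m$ and $d$ columns have generating function
\begin{equation*}
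\frac{q^{d^2-m^2+k\binom m2+im}}{(q;q)_{d-m}(q;q)_{d+m}} .
\end{equation*}

\subsection{Zigzag overpartitions}
A \emph{zigzag overpartition} of $n$ is a pair $(\la,Z)$, where $\la$ is a partition of $n$ and $Z$ is a plain zigzag contained in $\la$ that is empty or has $\ep_1=-1$. One may draw it by overlining the rightmost columns that satisfy \eqref{ineq} and labelling them with their thresholds.

\begin{theorem}\label{thmover}
There is a bijection between the zigzag overpartitions of $n$ and the overpartitions of $n$ whose overlined parts differ by at least $2$. It has the following properties.
\begin{enumerate}
\item If $Z$ has length $m$, the overlined parts are $L_v=S_v+2v-1$ for $1\le v\le m$.
\item Let $k\ge2$ and $1\le i\le k$. All overlined parts are congruent to $i$ mod $k$ if and only if the thresholds of $Z$ are congruent to $1-i,\,k-i-1,\,1-i,\ldots$ mod $k$.
\end{enumerate}
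In particular, if $z$ marks the length of $Z$, the zigzag overpartitions in (2) have generating function
\begin{equation*}
\frac{(-zq^i;q^k)_\infty}{(q;q)_\infty}.
\end{equation*}
\end{theorem}

\begin{proof}
The zigzag $Z$ is determined by the arbitrary nonnegative integers $s_1,\ldots,s_m$. We have $L_1=s_1+1$ and $L_v-L_{v-1}=s_v+2$. So $Z\mapsto\{L_1,\ldots,L_m\}$ is a bijection onto the partitions whose parts differ by at least $2$, and $\sum_vL_v=w(Z)$. Overline these parts, and take the parts of $\psi_Z(\la)$ as the nonoverlined parts, where $\psi_Z$ is the identity for empty $Z$. By Theorem~\ref{thm3.1}, applied to a large box, this is a bijection satisfying (1).

For (2), put $\omega_v=\rho_v+\ep_v$. The congruences on the thresholds say that $\omega_v\equiv-i \pmod k$ for all $v$. Since $L_1=-\omega_1$ and $L_v-L_{v-1}=\ep_v(\omega_v-\omega_{v-1})$, this is equivalent to $L_v\equiv i\pmod k$ for all $v$.
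\end{proof}

Thus a product formula survives when Andrews's thresholds are prescribed only modulo $k$. The singular overpartitions with $m>0$ are the zigzag overpartitions whose overlined parts are exactly $i,\,i+k,\ldots,i+(m-1)k$.

\begin{remark}
Widths equal to $0$ remove the difference condition. Let $\pi$ be any nonempty partition, with $c$ columns and with sequences $x'_t,y'_t$ as in Section~\ref{sec2}. Let $Z_\pi$ have length $2c$, first sign $-1$, widths $0,1,\ldots,0,1$, and thresholds
\begin{equation*}
\rho_{2t-1}=x'_{t-1}-y'_t,\qquad \rho_{2t}=x'_t-y'_t .
\end{equation*}
Then $s_{2t-1}=y'_t-y'_{t-1}$ and $s_{2t}=x'_t-x'_{t-1}$. Hence $Z_\pi$ is a zigzag, and $w(Z_\pi)=|\pi|$ by \eqref{size}. So for \emph{every} $\pi$, exactly $p(n-|\pi|)$ partitions of $n$ contain $Z_\pi$. Take $Z_\emptyset$ to be empty and let $\pi$ range over the partitions into distinct parts. Then $(\la,\pi)\mapsto(\pi,\psi_{Z_\pi}(\la))$ is a bijection from the pairs with $|\la|=n$ and $\la$ containing $Z_\pi$ onto all overpartitions of $n$.
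\end{remark}

\subsection{Joint distribution of parity blocks}
The \emph{rank curve} of $\la$ is the piecewise linear function $f$ on $[0,d]$ that interpolates $f(0)=\frac12$ and $f(t)=r_t$ for $t=1,\ldots,d$. Let $\Gamma$ be a finite set of integers. The \emph{$\Gamma$-itinerary} of $\la$ lists, in order, the values in $\Gamma$ taken by $f$, with consecutive equal values merged.

Suppose that $1\le i\le k-2$ and that $\Gamma$ contains $1-i$ and $k-i-1$. Keep only these two values in the itinerary and merge again. Since $1-i<\frac12<k-i-1$, the result lists the signs of the $(k,i)$-parity blocks from right to left. So a single itinerary determines the block sequences for all such pairs $(k,i)$ at once.

We say that $f$ \emph{visits} a word $U=u_1\cdots u_l$ of integers if there are $\theta_1\le\cdots\le\theta_l$ with $f(\theta_j)=u_j$ for all $j$. We write $\ell(U)=l$. Put $u_0=\frac12$, and repeatedly delete a letter $u_j$, $j\ge1$, that equals its predecessor or lies between its predecessor and its successor. What is left is the list of turning values of $U$, including its final value. Its successive differences, starting from $\frac12$, are nonzero and alternate in sign. With these signs, it is the threshold sequence of a plain zigzag $Z(U)$.

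\begin{lemma}\label{visit}
The rank curve of $\la$ visits $U$ if and only if $\la$ contains $Z(U)$.
\end{lemma}

\begin{proof}
By the intermediate value theorem, the deletions do not affect whether $f$ visits the word. So let $U=\rho_1\cdots\rho_m$ be the threshold sequence itself, and put $\theta_0=0$. If \eqref{ineq} holds, the same theorem gives successively $\theta_v\in[\theta_{v-1},t_v]$ with $f(\theta_v)=\rho_v$.

Conversely, suppose that $f$ visits $U$. Let $\theta_v$ be the first time after $\theta_{v-1}$ at which $f=\rho_v$, and put $t_v=\lceil\theta_v\rceil$. Just before $\theta_v$ we have $\ep_v(f-\rho_v)<0$. So the slope of $f$ on $[t_v-1,t_v]$ has sign $\ep_v$, which gives \eqref{ineq}. Since the signs alternate, $t_v<t_{v+1}$.
\end{proof}

The \emph{neighbors} of $\gamma\in\Gamma\cup\{\frac12\}$ are the largest element of $\Gamma$ below $\gamma$ and the smallest one above it, whenever these exist. Let $\mathcal A(\gamma)$ be the set of words in the neighbors of $\gamma$ with no two consecutive letters equal, including the empty word. By continuity, in every itinerary $\gamma_1\cdots\gamma_s$ each $\gamma_j$ is a neighbor of $\gamma_{j-1}$, where $\gamma_0=\frac12$.

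\begin{theorem}\label{thmjoint}
Let $s\ge0$ and $\gamma_0=\frac12$, and let $\gamma_j$ be a neighbor of $\gamma_{j-1}$ for $1\le j\le s$. The number of partitions of $n$ with $\Gamma$-itinerary $\gamma_1\cdots\gamma_s$ is
\begin{equation}\label{joint}
\sum_{U_1,\ldots,U_{s+1}}(-1)^{\ell(U)-s}\;p\big(n-w(Z(U))\big),\qquad U=U_1\cdots U_{s+1}.
\end{equation}
Here $U_j$ ranges over $\mathcal A(\gamma_{j-1})$, and for $j\le s$ it is required to end in $\gamma_j$. The generating function for those with $d$ columns is obtained on replacing each partition number by \eqref{dgf} for $Z(U)$, read as $0$ if $d<A$.
\end{theorem}

\begin{proof}
Fix $\la$. Let $[\theta:U]$ be $1$ if the restriction of $f$ to $[\theta,d]$ visits $U$, and $0$ otherwise. Since $f$ has finitely many linear pieces, each sum below has finitely many nonzero terms.

Suppose that $f(\theta)=\gamma\in\Gamma\cup\{\frac12\}$. Let $c$ be a neighbor of $\gamma$, and let $V$ be any word. If $f$ reaches a neighbor of $\gamma$ after time $\theta$, let $\theta'$ be the first time it does so. We claim that
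\begin{equation}\label{step}
\sum_{\substack{W\in\mathcal A(\gamma)\\ W\text{ ends in }c}}(-1)^{\ell(W)-1}[\theta:WV]=
\begin{cases}
[\theta':V]&\text{if $\theta'$ exists and $f(\theta')=c$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is clear if $\theta'$ does not exist, or if $c$ is the only neighbor. Otherwise the sum has one word $W_l$ of each length $l\ge1$. Put $b=f(\theta')$. If $W_l$ does not begin with $b$, then $W_{l+1}=bW_l$, and $[\theta:W_lV]=[\theta:W_{l+1}V]$ because $b$ is reached first. For $b\ne c$, this cancels the terms in the pairs $l=1,2$; $l=3,4$; and so on. For $b=c$, it cancels the pairs $l=2,3$; $l=4,5$; and so on, leaving $[\theta:cV]=[\theta':V]$. This proves \eqref{step}.

Take $V$ empty in \eqref{step}, sum over $c$, and subtract the result from $1$. We get
\begin{equation}\label{last}
\sum_{W\in\mathcal A(\gamma)}(-1)^{\ell(W)}[\theta:W]=
\begin{cases}
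1&\text{if $\theta'$ does not exist,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Now consider $\sum(-1)^{\ell(U)-s}[0:U]$, taken over the tuples in \eqref{joint}. Sum over $U_1,\ldots,U_s$ in turn using \eqref{step}, and then over $U_{s+1}$ using \eqref{last}. The result is $1$ if $\la$ has itinerary $\gamma_1\cdots\gamma_s$, and $0$ otherwise. Finally, sum over the partitions of $n$, or over those with $d$ columns, and apply Lemma~\ref{visit} and Corollary~\ref{cor}.
\end{proof}

For $\Gamma=\{1-i,\,k-i-1\}$ and $s=0$, formula \eqref{joint} is the sieve
\begin{equation*}
\sum_{m=-\infty}^{\infty}(-1)^m\,p\left(n-k\binom m2-im\right)
\end{equation*}
of Andrews \cite{A72} and Bressoud \cite{Br}, on which the cancellation in \eqref{step} is modelled. With three or more levels, nonperiodic zigzags enter.

\begin{example}
Let $\Gamma=\{1,2,3\}$. A partition has itinerary $12$ if and only if its Frobenius symbol begins, on the left, with one or more columns of rank $2$, and all its other columns have rank at most $1$. Here $U_1=1$ and $U_2=2$, while $U_3$ runs through $\emptyset,\,3,\,1,\,31,\,13,\,313,\,131,\ldots$. The thresholds of $Z(U)$ are
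\begin{equation*}
(2),\quad(3),\quad(2,1),\quad(3,1),\quad(2,1,3),\quad(3,1,3),\quad(2,1,3,1),\ \ldots.
\end{equation*}
So the number of such partitions of $n$ is
\begin{multline*}
p(n-3)-p(n-4)-p(n-9)+p(n-12)\\ +p(n-19)-p(n-24)-p(n-33)+\cdots .
\end{multline*}
For $n=12$ this equals $30-22-3+1=6$. The six partitions are
\begin{equation*}
(5,5,2),\quad(5,4,3),\quad(6,4,1,1),\quad(6,3,2,1),\quad(6,2,2,2),\quad(7,2,1,1,1).
\end{equation*}
\end{example}

\end{document}
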